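# Exact Exponent of the Correlation Induced Metal at Arbitrary Hybridization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the infrared exponent of the metallic phase of the half-filled spinless two-band model in infinite dimensions, without expanding in the hybridization or the interaction. The bath is a continued fraction of any finite depth closed by a constant width, a form that is exact for a Lorentzian band. The $d$-electron Green's function diverges as $\omega^{-\alpha}$ with $\alpha=4q(1-q)$. The displaced charge $q$ is fixed by the density of states at the Fermi level and obeys $1/\sqrt2\le q<1$. Hence $0<\alpha\le 2\sqrt2-2$, and this whole range occurs at every hybridization. For such baths the previously reported metal with the universal exponent $\alpha=1$ does not exist.

---

Interactions can close a band gap as well as open a Mott gap [1,2]. A metal produced in this way has no free-electron counterpart, so its low energy behavior is hard to anticipate. Si, Rozenberg, Kotliar and Ruckenstein [1] found such a metal in a spinless two-band model, with $|G_{dd}(i\omega)|\sim\omega^{-\alpha}$. Its exponent is known at zero hybridization [3] and, by scaling, at small hybridization [4]. For larger hybridization, numerical results and an argument based on the atomic limit led them to a second regime, in which $\alpha=1$ independently of the interaction. We know of no controlled treatment of that regime.

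In this letter we compute $\alpha$ for all hybridizations and interactions. The answer has the form of Hopfield's rule, which relates an edge exponent to a displaced charge and has been tested numerically for interacting impurities [5]. Here we derive the rule, along with the allowed values of the charge. The lower bound on the charge is an instance of the Thouless effect [7]. For inverse-square Ising chains that bound is a theorem [8], and it was recently shown to be attained at the transition [9]. A related jump of the phase shift was found by renormalization group methods for coupled Kondo impurities [6].

The Hamiltonian is

$$
\sum_{\bf k}\epsilon_{\bf k}c^\dagger_{\bf k}c_{\bf k}+t\sum_i(d_i^\dagger c_i+{\rm h.c.})+V\sum_i(n_{ci}-\tfrac12)(n_{di}-\tfrac12),\tag{1}
$$

with $t>0$. As in Ref. [1], we consider homogeneous, particle-hole symmetric states at zero temperature. In infinite dimensions the problem reduces to one site whose $c$ orbital is coupled to a bath with hybridization function $\Delta(z)$ [10]. A Lorentzian band of half-width $D$ gives $\Delta=-iD$, and a semicircular band gives

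$$
\Delta(z)=(D/2)^2G_{cc}(z).\tag{2}
$$

We write the bath as a continued fraction. Simply truncating it would leave a discrete spectrum, so we close it with a width $\gamma>0$:

$$
\Delta(z)=\cfrac{b_1^2}{z-\cfrac{b_2^2}{\ddots\;-\cfrac{b_{N-1}^2}{z+i\gamma}}},\qquad \Gamma\equiv i\Delta(i0)>0 .\tag{3}
$$

The depth $N$ and the coefficients $b_j>0$ are arbitrary, and $N=1$ means $\Delta=-i\gamma$. For the Lorentzian band, (3) is exact. For the semicircular band, the finite depth is our one approximation. Our final formulas do not contain $N$, but we have not proved that the limits $N\to\infty$ and $\omega\to0$ commute.

The impurity model is now a chain $c_0=d,\ c_1=c,\dots,c_N$ whose last site is coupled to a wide band. Let $H$ be its Hamiltonian, shifted to have ground state energy zero. Put $Q=\sum_{j=0}^N(n_j-\frac12)$, and let $E(\mu)$ be the ground state energy of $H-\mu Q$. The displaced charge is

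$$
q=\lim_{\mu\downarrow0}\,[-E(\mu)/\mu]=\inf_{\mu>0}\,[-E(\mu)/\mu].\tag{4}
$$

We establish the following for all $t$, $V$, $N$, $b_j$ and $\gamma$.

**(a)** Either $q=0$, or $\ 1/\sqrt2\le q\le\frac12+\frac1\pi\arctan(-V/2\Gamma)$.

**(b)** $\pi\rho_c(0)\equiv iG_{cc}(i0)=\Gamma^{-1}\sin^2\pi q$.

**(c)** $\langle d(\tau)d^\dagger(0)\rangle=\tau^{-(2q-1)^2+o(1)}$ at large imaginary time. Consequently $|G_{dd}(i\omega)|=\omega^{-\alpha+o(1)}$ with $\alpha=4q(1-q)$.

**(d)** As $V$ varies with the other parameters fixed, $q$ takes every value in $[1/\sqrt2,1)$.

For the semicircular band, (b) and Eq. (2) at $z=i0$ give $\Gamma=(D/2)\sin\pi q$. This excludes $q=0$ in a metal. However the $b_j$ are determined, every metallic solution therefore satisfies

$$
\alpha=1-\Big[\frac2\pi\arccos\frac{\pi D\rho_c(0)}2\Big]^2\le2\sqrt2-2\approx0.828,\tag{5}
$$

$$
\frac{\pi D\rho_c(0)}2\le\sin\frac\pi{\sqrt2}\approx0.796,\qquad -V\ge D\sin\frac{\pi\sqrt{1-\alpha}}2>0.605D.\tag{6}
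$$

The threshold $V_{c1}\approx-0.6D$, obtained in Ref. [1] for $t\to0$, is thus a bound at every $t$. The self-energy defined by $G_{cc}^{-1}=z-\Delta-\Sigma$ has $\Sigma(i0)=-i\Gamma\cot^2\pi q\neq0$, so none of these metals is a Fermi liquid.

Conversely, fix $t$, the $b_j$ and any $q\in[1/\sqrt2,1)$, and choose $\gamma$ so that $\Gamma=(D/2)\sin\pi q$. By (d), some $V$ solves Eq. (2) at the Fermi level with this $q$. The bound (5) is therefore sharp at every hybridization.

We begin the derivation by expanding in all hoppings. This gives a sum over paths $X(\tau)=(n_0,\dots,n_N)$. The wide band contributes a Cauchy determinant whose sign cancels that of the time ordering [11]. Each path has a positive local weight multiplied by $e^{-S}$, where, up to a constant for each jump of $Q$,

$$
S[Q]=\frac14\iint d\tau\,d\tau'\,\frac{[Q(\tau)-Q(\tau')]^2}{(\tau-\tau')^2}.\tag{7}
$$

Bosonization, which is exact for a wide band [12], gives the equivalent form

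$$
H=H_{\rm ch}-\kappa\sigma_N^x+\int_0^\infty d\omega\,\omega\,(a_\omega^\dagger+\lambda_\omega Q)(a_\omega+\lambda_\omega Q).\tag{8}
$$

Here $H_{\rm ch}$ is the isolated chain in Jordan–Wigner form plus a constant, $\lambda_\omega^2=e^{-\omega\tau_0}/\omega$ and $\kappa^2=\gamma/\pi\tau_0$. The limit $\tau_0\to0$ is understood. The operator $d^\dagger$ fills site 0 and shifts $x_\omega=a_\omega+a^\dagger_\omega$ by $-2\lambda_\omega$. In the basis $(X,x)$, both $d^\dagger$ and $e^{-\tau H}$ have nonnegative kernels.

Let $F\ge0$ be a function of the path in a time window, such as the indicator of an event. We write $\|F\|$ for the norm of the evolution operator over that window with the extra weight $F$. Then $\|1\|=1$, and $\|F\|$ is monotone and subadditive in $F$. It is submultiplicative over disjoint windows, and it bounds the ground state expectation of $F$. For a window of length $\ell$ we have $\|e^{\mu\int Q}\|=e^{-\ell E(\mu)}$. By (4), for each $\varepsilon>0$ there is then an $\eta>0$ with

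$$
\Big\|\,\Big\{\big|\textstyle\int_0^\ell Q\,d\tau\big|>(q+\varepsilon)\ell\Big\}\Big\|\le2e^{-\eta\ell}.\tag{9}
$$

By a ground state we mean a zero temperature limit of thermal states, or a limit of nonnegative wave functions with $\langle H\rangle\to0$. As in the spin-boson model [13], its paths form a stationary Gibbs measure for the above weight. We call the ergodic components *phases*, and the time average of $Q$ in a phase its *charge*. By (9), all charges lie in $[-q,q]$. The ground states of $H\mp\mu Q$ with $\mu\downarrow0$ show that $\pm q$ occur.

We also need a bound at short times. In real time $u$, $\|n_j(u)-n_j\|\le C|u|^{1/2}$. This is explicit at $V=0$, and the bounded interaction adds $O(|u|)$. The identity

$$
e^{-\tau H}=\frac\tau\pi\int du\,\frac{e^{-iuH}}{u^2+\tau^2}\tag{10}
$$

then gives $\|[n_j,e^{-\tau H}]\|\le C\tau^{1/2}$. Hence $\int_{-1}^1|Q(\tau)-Q(0)|\,d\tau/|\tau|$ is finite for almost every path, and local changes of a path cost a finite action. Since the hops connect all configurations, every value of $X(0)$ has positive probability in every phase.

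We now prove (a). Introduce the heights $h_j=\sum_{i\le j}(n_i-\frac12)$. A hop changes one height by one unit, $Q=h_N$, and the interaction is $Vh_1^2/2$ plus a constant. After slicing time, each factor in the weight either depends on one height or is a log-concave function of the difference of two heights. This includes (7) and the constraints $h_j-h_{j-1}=\pm\frac12$. The FKG inequality [14] therefore holds for either sign of $V$: increasing functions of the heights are positively correlated.

In particular, conditioning on $n_d\equiv1$ cannot lower $\langle Q\rangle$, for any $\mu$. The conditioned model is quadratic, with a potential $V/2$ on the $c$ site. By Friedel's formula its charge at $\mu\to0$ is $\frac12+\frac1\pi\arctan(-V/2\Gamma)$. This proves the upper bound in (a), and shows that $q<1$.

The lower bound comes from an energy-entropy argument in the spirit of Refs. [7,8]. In a given phase, call a time $s$ *regular* if

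- $\int_{-1}^1|Q(s+\tau)-Q(s)|\,d\tau/|\tau|\le R$, and
- for every $\ell\ge R$, the averages of $Q$ over $[s-\ell,s]$ and $[s,s+\ell]$ are within $\varepsilon$ of the charge.

For large $R$, the ergodic theorem shows that regular times with any prescribed $X(s)$ have positive density. Cut a path at regular times $s\in[0,T]$ and $s'\in[2T,3T]$. Since $\tau^{-2}=\int_0^\infty\omega e^{-\omega\tau}d\omega$, the part of $S$ that couples $[s,s']$ to its complement is

$$
\frac12\sum_{\rm cuts}\int_{1/T}^1\frac{d\omega}\omega\big[(A_+-A_-)^2+v_++v_-\big]+O(1).\tag{11}
$$

Here $A_\pm$ and $v_\pm$ are the mean and variance of $Q$ on the two sides of the cut, weighted by $\omega e^{-\omega\tau}$ at distance $\tau$. The first regularity condition bounds the contribution of $\omega>1$. The second places $A_\pm$ within $O(\varepsilon)$ of the charge for $\omega\ll1/R$. Reflecting, shifting or exchanging segments only permutes the $v_\pm$. Thus joining, without a jump, two pieces whose mean values differ by $\delta$ costs an action $[\delta^2/2+O(\varepsilon)]\ln T$.

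Suppose $q>0$ and take a phase of charge $q$. Let $\bar X$ be the particle-hole image of $X$, and choose the cuts with $X(s')=\bar X(s)$. On $[s,s']$ replace $X(\tau)$ by $\bar X(s+s'-\tau)$. This map is one-to-one, creates no jumps and preserves the local weight. It costs $[4q^2+O(\varepsilon)]\ln T$.

The new path lies in the following event $W_{ss'}$: for all $R\le\ell\le T$, the average of $Q$ over the interval of length $\ell$ adjoining either cut is negative on the inner side and positive on the outer side. Therefore

$$
\iint ds\,ds'\ {\rm Prob}(W_{ss'})\ge T^{2-4q^2-O(\varepsilon)}.
$$

For a fixed path, however, two admissible values of $s$ differ by less than $R$. Otherwise the average of $Q$ between them would be both positive and negative. The same holds for $s'$, so the integral is at most $R^2$. Hence $4q^2\ge2$, which completes (a).

The same argument excludes intermediate charges. Take independent paths from phases with charges $q_1\neq q_2$. Exchange their segments between two times that are regular for both and at which their configurations agree. The four joints cost $[2(q_1-q_2)^2+O(\varepsilon)]\ln T$. Counting as before, with the difference of the two paths in place of $Q$, gives $|q_1-q_2|\ge1$. Since $q<1$, *the only charges are $\pm q$.*

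A third rearrangement gives half of (c). Take a phase of charge $-q$. Choose $X(s)$ with the $d$ orbital empty, and $X(s')$ so that $\bar X(s')$ equals $X(s)$ with that orbital filled. The reflection now produces a path with $d^\dagger$ inserted at $s$ and $d$ at $s'$. The band does not see these two jumps, so $Q$ is replaced by $Q-1$ inside $[s,s']$ in (7). Each joint then has $\delta=2q-1$. Averaging over $s,s'$, and using that the correlation function decreases with time, we obtain

$$
\langle d(T)d^\dagger(0)\rangle\ge T^{-(2q-1)^2-o(1)}.\tag{12}
$$

To prove (b), regard the wide band as a chiral fermion coupled to the chain at the origin. Consider its equal-time propagator from position $-\ell$ to position $\ell$, divided by the free value. Adding one row and column to the Cauchy determinant shows that this ratio is the average of $\prod_i[(\tau_i+i\ell)/(\tau_i-i\ell)]^{\sigma_i}$, where $Q$ jumps by $\sigma_i$ at $\tau_i$. The equation of motion expresses the same ratio through $G_{NN}$. After an integration by parts,

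$$
2\ell\int_0^\infty d\omega\,e^{-2\omega\ell}\,[1-2i\gamma G_{NN}(i\omega)]=(-1)^{N+1}\Big\langle\exp\Big[2i\int\frac{\ell\,Q(\tau)\,d\tau}{\tau^2+\ell^2}\Big]\Big\rangle .
$$

By the ergodic theorem and particle-hole symmetry, the average tends to $\cos2\pi q$ as $\ell\to\infty$. Karamata's Tauberian theorem applies because $i\omega G_{NN}(i\omega)$ is positive and increasing. It gives $1-2i\gamma G_{NN}(i0)=(-1)^{N+1}\cos2\pi q$, which is (b) for $N=1$.

For $N\ge2$, let $g$ be the Green's function of the bath alone. Then $G_{NN}=g_{NN}+b_1^2g_{N2}^2G_{cc}$. At $z=0$, inversion of the tridiagonal matrix gives $1-2i\gamma g_{NN}=(-1)^{N+1}$ and $\gamma b_1^2g_{N2}^2=(-1)^{N+1}\Gamma$. Hence $1-2i\Gamma G_{cc}(i0)=\cos2\pi q$, as claimed.

The upper bound in (c) is harder, because $d^\dagger$ drives the system out of its ground state. We must show that the charge remains locked to $\pm q$ in all low-lying states. Fix $\varepsilon$ and an integer $K$, and cut a window into $K$ equal parts. Call the window *pure* if the $K$ averages of $Q$ are all within $\varepsilon$ of $q$, or all within $\varepsilon$ of $-q$. We claim that

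$$
\big\|\{\text{a window of length }\ell\text{ is not pure}\}\big\|\to0\qquad(\ell\to\infty).\tag{13}
$$

A rigidity property plays a comparable role in the Ising problem [9]. We obtain (13) from causality in real time.

The chain operators at real times $0\le u\le\ell$ depend only on the chain at $u=0$ and on the incoming field in an interval of length $\ell$. Let $\mathcal M_\ell$ be the algebra generated by these. Let $\varphi_0$ be the product of the normalized trace on the chain and the Fermi sea of the incoming field. Averaging over conjugations by products of chain Majorana operators shows that any state is bounded by $4^{N+1}$ times the product of that trace and its own restriction to the incoming field.

Call a sequence of states $\varphi_\ell$ *soft* if $\langle H\rangle=O(1/\ell)$. We first show that, for $B\in\mathcal M_{C\ell}$ with $0\le B\le1$,

$$
\varphi_\ell(B)\text{ is small whenever }\varphi_0(B)\text{ is small, uniformly in }\ell.\tag{14}
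$$

The incoming modes are exact ladder operators of $H\ge0$, so the energy they carry is at most $\langle H\rangle$. After rescaling the interval to unit length, we have states of bounded energy of a free chiral fermion $\psi$.

Their restrictions to the interval form a norm-precompact set, a familiar property in field theory [15]. To see this, close a slightly larger interval into a ring and replace $\psi$ by $\chi\psi+(1-\chi^2)^{1/2}\psi'$. Here $\chi$ is a smooth cutoff equal to 1 on the interval, and $\psi'$ is an auxiliary ring field in its ground state. By the energy bound, the mean number of excitations with ring momentum above $k$ is $O(1/k)$. The remaining modes span a finite-dimensional space, which gives precompactness.

The Fermi sea is faithful on the interval, by the Reeh–Schlieder theorem [15]. Bounded positive operators whose expectations in it tend to zero therefore tend to zero weakly, and hence uniformly on precompact sets of states. Together with the bound by $4^{N+1}$, this gives (14).

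Next let a soft sequence converge to $\varphi_\infty$, and let $B_\ell\in\mathcal M_{C\ell}$ with $0\le B_\ell\le1$. Then

$$
\varphi_\infty(B_\ell)\to0\quad\text{implies}\quad\varphi_\ell(B_\ell)\to0.\tag{15}
$$

Indeed, the incoming field of $\varphi_\infty$ is the Fermi sea, so $\varphi_\infty\le4^{N+1}\varphi_0$. Let $P$ be the support projection of $\varphi_\infty$ in the representation defined by $\varphi_0$. A state is faithful on its support, so $\varphi_0(PB_\ell P)\to0$. By Kaplansky's density theorem, some fixed $\mathcal M_r$ contains an operator $0\le P'\le1$ with $\varphi_0((P-P')^2)\le\eta$. Then $\limsup\varphi_0(P'B_\ell P')\le\eta$, so $\varphi_\ell(P'B_\ell P')$ is small by (14). Also $\varphi_\ell((1-P')^2)\to\varphi_\infty((P-P')^2)\le4^{N+1}\eta$. The triangle inequality and $\eta\to0$ give (15).

We apply this to the real-time average $M=r^{-1}\int_0^rQ(u)\,du$, with $1\ll r\ll\ell$. The state $\varphi_\infty$ is stationary. Let $\Omega$ be its vector and $\Pi$ the projection on zero energy. The mean ergodic theorem gives $M\Omega\to\Pi Q\Omega$, so $(M(u)-M)^2$ has vanishing expectation in $\varphi_\infty$, uniformly in $u$.

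By (15), $\|[M,e^{-iuH}]\phi_\ell\|\to0$ for soft vectors $\phi_\ell$ and $0\le u\le C\ell$. Negative $u$ is covered because $e^{-iuH}\phi_\ell$ is also soft. Equation (10) then yields

$$
\|[M,e^{-\tau H}]\phi_\ell\|\to0\qquad\text{for }\tau=O(\ell).\tag{16}
$$

If $\phi_\ell\ge0$, the limit is a ground state, in which $\|\Pi Q\Omega\|^2=\lim_{\tau\to\infty}\langle Q(\tau)Q(0)\rangle=q^2$. So $\|M\phi_\ell\|^2\to q^2$ along a convergent subsequence, provided $r$ grows slowly enough.

Suppose now that (13) fails. The operator in (13) is symmetric and has a nonnegative kernel. Its expectation therefore stays above a positive constant in some sequence of nonnegative unit vectors $\phi$. When $\tau$ is a fixed fraction of $\ell$, the vectors $e^{-\tau H}\phi$ have norms bounded below and are soft after normalization. Between two factors $e^{-\tau H}$ of this kind, $Q$ can be replaced by $M$ with error $O(r/\ell)$.

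Using (16) to move both factors of $M$ to the center of the window, we find, for distinct fixed values of $\tau/\ell$ and $\tau'/\ell$,

$$
\langle Q(\tau)Q(\tau')\rangle=\frac{\|Me^{-\ell H/2}\phi\|^2}{\|e^{-\ell H/2}\phi\|^2}+o(1)\to q^2
$$

in the path measure with $\phi$ at both ends. The $K$ averages therefore have mean square $q^2$ in the limit, and their differences vanish in mean square. By (9), their moduli do not exceed $q+o(1)$. The window is thus pure with probability tending to one. This contradiction proves (13).

We combine (13) with a deformation of the type introduced by McBryan and Spencer [16]. Insert an operator $O$ at the center of the window $[-T,T]$. The jump of $Q$ across it, seen on the scale $1/\omega$, is

$$
J(\omega)=\omega\int_0^Td\tau\,e^{-\omega\tau}[Q(\tau)-Q(-\tau)].
$$

For a bounded real function $w(\omega)$ with compact support in $(0,\infty)$, put

$$
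\beta_\omega(\tau)=-\frac{w(\omega)}{2\sqrt\omega}\big(e^{-\omega|\tau|}-e^{-\omega T}\big),\qquad Y(\tau)=\int d\omega\,\beta_\omega(\tau)\,x_\omega .
$$

We claim that

$$
\Big\|O\exp\int\frac{d\omega}\omega\,wJ\Big\|\le\exp\Big(\frac12\int\frac{d\omega}\omega\,w^2\Big)\,\big\|e^{Y(0)}Oe^{-Y(0)}\big\|.\tag{17}
$$

The weight on the left adds $-\mu(\tau)Q$ to $H$, where $\mu=2\int d\omega\,\lambda_\omega\dot\beta_\omega$. Multiply the evolving vector by $e^{Y(\tau)}$, which equals 1 at $\tau=\pm T$. By (8), the Hermitian part of the new generator is

$$
H-\int d\omega\,\dot\beta_\omega(x_\omega+2\lambda_\omega Q)-\int d\omega\,\omega\beta_\omega^2\ \ge\ -\int d\omega\Big(\frac{\dot\beta_\omega^2}\omega+\omega\beta_\omega^2\Big).
$$

The inequality follows by completing the square, since a shift of the $a_\omega$ is unitary. The time integral of the last bracket is at most $w^2/2\omega$, which proves (17).

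For $O=d^\dagger$, the conjugation in (17) gives the number $\exp\int w(1-e^{-\omega T})\,d\omega/\omega$. In effect $J$ is replaced by $J-1+e^{-\omega T}$.

Take a large integer $\Lambda$ and $T=\Lambda^n$. Consider the $2n$ windows $\pm[\Lambda^{j-1},\Lambda^j]$, with $K=\Lambda-1$. Each is pure with charge $q$, pure with charge $-q$, or impure, so there are at most $9^n$ patterns. By (13) and submultiplicativity, the patterns with more than $\varepsilon n$ impure windows have a total norm that decays faster than any power of $T$.

In any other pattern, both windows are pure for at least $(1-\varepsilon)n$ values of $j$. For such a $j$,

$$
\int_{\Lambda^{-j}}^{\Lambda^{1-j}}\frac{d\omega}\omega\,(J-1+e^{-\omega T})=[w_j+O(\varepsilon)]\ln\Lambda+O(1),\qquad w_j\in\{2q-1,\,-1,\,-2q-1\}.
$$

This holds because the kernel multiplying $Q(\pm\tau)$ differs by $O(1)$, in $L^1$, from the step approximation to $1/\tau$ on the window. Choose $w=w_j$ on these frequency intervals and $w=0$ elsewhere. Since $0\le q<1$, we have $|w_j|\ge|2q-1|$. Equation (17) then bounds the norm of the pattern by $C^n\,T^{-(2q-1)^2/2+O(\varepsilon)}$. Summing over patterns,

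$$
\langle d(2T)d^\dagger(0)\rangle\le\|e^{-TH}d^\dagger e^{-TH}\|^2\le T^{-(2q-1)^2+O(\varepsilon)+O(1/\ln\Lambda)}.
$$

Letting $\varepsilon\to0$ and $\Lambda\to\infty$, and recalling (12), we obtain the time dependence in (c). The $d$ spectral weight below energy $\omega$ is therefore $\omega^{(2q-1)^2+o(1)}$, and the spectral representation gives $\alpha=1-(2q-1)^2$.

It remains to prove (d). We adapt the block construction of Duminil-Copin, Garban and Tassion [17]. Call a pair of adjacent blocks of equal length *$m$-good* if the two averages of $Q$ are both at least $m$, or both at most $-m$. Call it *$m$-bad* otherwise. We show the following criterion. Given $m>m'>1/\sqrt2$, there is a $p_0>0$, depending only on $m$, $m'$ and $N$, such that

$$
\|\{\text{a pair is }m\text{-bad}\}\|<p_0\ \text{ for one block length}\quad\text{implies}\quad q\ge m'.\tag{18}
$$

Suppose that at block length $\ell_k$ and threshold $m_k>m'$ the norm of a bad pair is at most $p_k$. Set

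$$
\Lambda=\lceil p_k^{-1/4}\rceil,\qquad L=\lceil\Lambda^{1-\theta}\rceil,\qquad\ell_{k+1}=\Lambda\ell_k,\qquad m_{k+1}=m_k-CL/\Lambda,
$$

with $\theta>0$ small. The event that a large pair contains two disjoint bad small pairs has norm at most $4\Lambda^2p_k^2$. Otherwise all bad small pairs lie in one stretch of three blocks, and on each side of it the block averages have a common sign and modulus at least $m_k$. The large pair is then good, unless the two signs differ and each side has at least $L$ blocks.

In that last case apply (17), with $T=L\ell_k$ measured from the ends of the stretch. Take $O$ to be the evolution over the stretch, restricted to contain a bad pair, so that $\|O\|\le2p_k$. Choose $w=\pm2m'$ on $[1/T,1/\ell_k]$, with the sign of the jump. Then $\int wJ\,d\omega/\omega\ge4m'^2\ln L-C$, while $\frac12\int w^2\,d\omega/\omega=2m'^2\ln L$.

The operator $e^{zY(0)}Oe^{-zY(0)}$ has norm $\|O\|$ for imaginary $z$. For ${\rm Re}\,z=1/\theta$ we may drop the restriction on the paths, and the norm is at most $\exp(3\ell_k\theta^{-2}\int d\omega\,\omega\beta_\omega(0)^2)\le e^{C/\theta^2}$. The three-lines theorem bounds it at $z=1$ by $C_\theta\,p_k^{1-\theta}$. Summing over the position of the stretch, we may take

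$$
p_{k+1}=4\Lambda^2p_k^2+C_\theta\,\Lambda L^{-2m'^2}p_k^{1-\theta}.
$$

Since $2m'^2>1$, this is at most $p_k^{1+\theta}$ if first $\theta$ and then $p_0$ are small. The losses $CL/\Lambda=O(p_k^{\theta/4})$ then sum to less than $m-m'$. Arbitrarily long blocks have averages of modulus at least $m'$ with probability tending to one, which proves (18).

If $q>m>m'>1/\sqrt2$, then (13) verifies the hypothesis of (18). At fixed block length the norm is continuous in $V$, so $q\ge m'$ for nearby $V$. By (4), $q$ is also upper semicontinuous. It is thus continuous wherever it exceeds $1/\sqrt2$.

Moreover, $q\to1$ as $V\to-\infty$. For $N\ge2$, the hoppings $t$ and $b_1$ are bounded perturbations, and states with $n_d\ne n_c$ cost $|V|/2$. Paths that visit these states in a fixed window therefore have vanishing norm. On the other paths, $Q$ equals $\pm1$ plus the charge of a free half-filled chain, whose long averages are small by (9). For $N=1$, rescaling time turns the limit into $t,\gamma\to0$ at fixed $V$. The real-time evolution of the site operators then converges in norm to that of an isolated site, and by (10) $Q$ is frozen at $\pm1$. In both cases (18) applies with any $m<1$.

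Finally, $q=0$ for $V\ge0$ by (a). Given $q_*\in[1/\sqrt2,1)$, there is therefore a largest $V$ with $q\ge q_*$. At that $V$ we must have $q=q_*$, since a larger value would persist for nearby $V$. This proves (d).

We can also locate the step that led to $\alpha=1$. The iteration of Ref. [1] starts from the atomic limit. It assumes that a bath with levels $\pm\epsilon_i\ne0$ gives a zero-energy pole in $G_{dd}$ but none in $G_{cc}$. No finite bath without a zero level can do this.

To see why, write such a bath as a chain. By the Perron–Frobenius theorem, the lowest state at each particle number is unique, and it is strictly positive in a suitable gauge. A zero-energy pole in $G_{dd}$ requires ground states $|A\rangle$ and $|B\rangle$ that differ by one particle. Put $f_j=\langle B|c_j^\dagger|A\rangle$. On the bath sites, $\langle B|[H,c_j^\dagger]|A\rangle=0$ reads $(h_{\rm bath}f)_j+b_1f_1\delta_{j2}=0$. If $G_{cc}$ had no zero-energy pole, then $f_1=0$. Since $h_{\rm bath}$ is invertible, $f$ would vanish throughout the bath. But on the last site the Jordan–Wigner string is a fixed sign, so $f$ is a nonzero sum of terms of one sign. The pole in $G_{dd}$ thus forces a pole in $G_{cc}$.

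In summary, for baths of the form (3) we obtained the exponent of the correlation induced metal at arbitrary hybridization. It is determined by the conduction electron density of states at the Fermi level, and at every hybridization it ranges over $0<\alpha\le2\sqrt2-2$. The metals at small and large hybridization therefore obey the same law, and no regime with $\alpha=1$ occurs. These statements are exact for the Lorentzian band, and hold at every finite depth of the continued fraction for the semicircular band. The infinite fraction remains open, as does the stability of the metal against insulating or charge-ordered solutions.
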